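\documentclass[10pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\X}{\mathcal{X}}

\title{A short proof of analyticity for a mixed problem\\ in a domain with moderately close holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract:} Dalla Riva and Musolino proved that the solution of a mixed problem for the Laplace equation in a domain with two small, moderately close holes is described, on each of three scales, by a real analytic map of two parameters and explicit logarithmic terms. We give a short proof without layer potentials. The solution is written as a sum of three harmonic functions, one for each component of the boundary. After a Kelvin transform, varying the parameters only moves the points at which these functions are evaluated. Analyticity in the parameters then comes from the analyticity of harmonic functions, and the three representation formulas are three ways of writing the same sum.

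\section{Introduction}\label{introd}

When a hole in a domain shrinks to a point, the solution of a boundary value problem varies on several length scales at once. One may look for an asymptotic expansion of the solution or, more ambitiously, for a convergent one. This note concerns a result of the second kind, due to Dalla Riva and Musolino \cite[Thm.~6.1]{DaMu16}, on two small holes that approach each other. Our purpose is to give a simpler proof of it.

The setting is as follows. Fix an integer $n\geq2$ and $\alpha\in\,]0,1[$. Let $\Omega^i_1$, $\Omega^i_2$, $\Omega^o$ be bounded connected open subsets of $\R^n$ of class $C^{1,\alpha}$, each containing the origin and having connected exterior. Let $p^1,p^2$ be distinct points and let $r_\ast\in[0,+\infty[$ satisfy
\begin{equation}\label{disjoint}
(p^1+r_\ast\cl\Omega^i_1)\cap(p^2+r_\ast\cl\Omega^i_2)=\emptyset\,,
\end{equation}
where $\cl$ is the closure. The data are $f_j\in C^{0,\alpha}(\partial\Omega^i_j)$ for $j=1,2$, and $g\in C^{1,\alpha}(\partial\Omega^o)$. For positive $\eta$ and $\epsilon$ we make the holes $\omega_j\equiv\eta p^j+\epsilon\Omega^i_j$ in $\Omega^o$ and consider the problem
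\begin{equation}\label{bvp}
\left\{
\begin{array}{ll}
\Delta u=0 & \text{in }\Omega^o\setminus(\cl\omega_1\cup\cl\omega_2)\,,\\[2pt]
\nu_{\omega_j}(x)\cdot\nabla u(x)=f_j\big((x-\eta p^j)/\epsilon\big) & \text{for }x\in\partial\omega_j\,,\ j=1,2\,,\\[2pt]
u=g & \text{on }\partial\Omega^o\,,
\end{array}
\right.
\end{equation}
where the unit normal $\nu_{\omega_j}$ points out of $\omega_j$. The holes are called moderately close when $\eta=\eta(\epsilon)$ and
\begin{equation}\label{eta}
\eta(\epsilon)\to0\,,\qquad \epsilon/\eta(\epsilon)\to r_\ast\qquad\text{as }\epsilon\to0^+\,.
\end{equation}
Writing $u_\epsilon$ for the solution in this regime, one wants to describe the dependence on $\epsilon$ of
\begin{enumerate}
\item[(i)] $u_\epsilon(x)$, the solution away from the holes;
\item[(ii)] $u_\epsilon(\eta(\epsilon)t)$, the solution on the scale of the distance between the holes;
\item[(iii)] $u_\epsilon(\eta(\epsilon)p^j+\epsilon t)$, the solution on the scale of one hole.
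\end{enumerate}

Asymptotic expansions for problems with small holes are the subject of the books of Il'in \cite{Il92} and of Maz'ya, Nazarov, and Plamenevskij \cite{MaNaPl00}. Moderately close insulated holes in the plane were treated by Bonnaillie-No\"el, Dambrine, Tordeux, and Vial \cite{BoDaToVi09}, who superpose rescaled solutions of exterior problems. Convergent expansions are obtained by the functional analytic approach of Lanza de Cristoforis \cite{La08}, in which layer potentials turn the problem into a regularly perturbed equation on fixed boundaries (see the monograph \cite{DaLaMu21}, and also Feppon and Ammari \cite{FeAm}). This is the route taken in \cite{DaMu16}. That proof develops a solvability theory for the mixed problem by single layer potentials and derives a system of three integral equations in four unknowns. It then applies an analyticity theorem for integral operators \cite{LaMu13} and the analytic implicit function theorem.

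The closest work we know that obtains convergence without layer potentials is by Costabel, Dalla Riva, Dauge, and Musolino \cite{CoDaDaMu}. They treat the Dirichlet problem near a conical point by means of cutoff functions and eigenfunction expansions, and they use the Kelvin transform to compare function spaces. As they point out, their method does not apply directly to interior holes.

Our proof rests on one observation. If $v$ is harmonic outside a bounded set and vanishes at infinity, and $v^\ast$ is its Kelvin transform, then
\[
\lambda^{2-n}v(z/\lambda)=|z|^{2-n}v^\ast\big(\lambda z/|z|^2\big)\qquad\text{for }\lambda>0\,.
\]
The left side has no meaning at $\lambda=0$, but the right side just evaluates the harmonic function $v^\ast$ at an interior point. Thus shrinking a hole is no more singular than moving a point, and the interior estimates for harmonic functions give all the analyticity we need. No integral operators, jump relations, or eigenfunction expansions occur, and the solvability of \eqref{bvp} comes out of the argument. Apart from elementary facts on harmonic functions and the Fredholm alternative, we use only the classical solvability of the Dirichlet problem in $\Omega^o$ and of the Neumann problem outside a single fixed hole.

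Several ingredients are borrowed. The plan of inverting an operator at the degenerate value of the parameters is that of \cite{La08}, and the choice of parameters is that of \cite{DaMu16}. Writing the solution with one harmonic function per boundary component is the starting point of the method of reflections of Smoluchowski and Golusin (see \cite{LaLeSa}), and also of \cite{BoDaToVi09,MaNaPl00}. The gluing step in Lemma \ref{lem:lim} is the usual proof that such a decomposition is unique (cf.~\cite[Ch.~9]{AxBoRa01}).

Sections \ref{nota} and \ref{for} fix the notation and the parameters. Section \ref{prel} contains two lemmas on harmonic functions. In Section \ref{feq} we reduce \eqref{bvp} to a linear equation and solve it. The representation theorem is read off in Section \ref{fure}, and the first terms of the expansion in Section \ref{asy}.

\section{Notation}\label{nota}

Throughout, $j\in\{1,2\}$, $l\equiv3-j$ is the other index, and $\nu_j$ is the outward unit normal to $\partial\Omega^i_j$. We let $s_n$ be the area of the unit sphere and put
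\[
S_2(x)\equiv\frac{\log|x|}{2\pi}\,,\qquad S_n(x)\equiv\frac{|x|^{2-n}}{(2-n)s_n}\quad\text{for }n\geq3\,.
\]
The number $\delta_{2,n}$ is $1$ if $n=2$ and $0$ otherwise.

Schauder spaces are as in \cite{GiTr83}. For $V\subseteq\R^n$ open, $C^2_b(V)$ is the Banach space of $C^2$ functions whose derivatives of order at most $2$ are bounded. Let $E\subseteq V$ be the closure of a bounded open set, or the boundary of one of our three domains. By the mean value theorem, restriction maps $C^2_b(V)$ continuously into $C^{1,\alpha}(E)$. By the Arzel\`a--Ascoli theorem, it maps $C^2_b(V)$ compactly into $C^{0,\alpha}(E)$.

We write $\mathcal{L}(\X,\mathcal{Y})$ for the space of bounded linear operators between Banach spaces. A Banach-valued map is real analytic if it is locally the sum of an absolutely convergent power series. This property is preserved by differentiation, composition, and continuous bilinear products. If a real analytic family of operators is invertible at one point, the geometric series shows that its inverse exists and is real analytic near that point.

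\section{A formulation with two parameters}\label{for}

As in \cite{DaMu16}, we take $\varrho=(\varrho_1,\varrho_2)$ as the independent variable and set
\[
\eta=\varrho_1\,,\qquad\epsilon=\varrho_1\varrho_2\,,\qquad\varrho_\ast\equiv(0,r_\ast)\,,\qquad
\Omega(\varrho)\equiv\Omega^o\setminus\bigcup_{j=1}^2(\varrho_1p^j+\epsilon\cl\Omega^i_j)\,.
\]
Let $\tilde{\mathcal{U}}$ be the set of those $\varrho\in\R^2$ for which the two sets $p^j+\varrho_2\cl\Omega^i_j$ are disjoint and the two sets $\varrho_1p^j+\epsilon\cl\Omega^i_j$ lie in $\Omega^o$. By \eqref{disjoint}, it is an open neighborhood of $\varrho_\ast$. We write $\varrho>0$ when both coordinates are positive.

For $\varrho>0$ in $\tilde{\mathcal{U}}$, problem \eqref{bvp} has at most one solution in $C^{1,\alpha}(\cl\Omega(\varrho))$, which we call $u[\varrho]$. Indeed, the difference of two solutions has zero gradient by Green's identity, it vanishes on $\partial\Omega^o$, and $\Omega(\varrho)$ is connected. (For the last point, use twice the fact that two connected open sets covering $\R^n$ have connected intersection.) Existence for $\varrho$ near $\varrho_\ast$ is proved in Section \ref{feq}.

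\section{Preliminaries}\label{prel}

We recall two classical results, each on a single fixed domain. See \cite[Thms.~8.33, 8.34]{GiTr83} for the first and \cite[Ch.~6]{DaLaMu21} for both.
\begin{enumerate}
\item[(D)] Each $\gamma\in C^{1,\alpha}(\partial\Omega^o)$ has a unique harmonic extension in $C^{1,\alpha}(\cl\Omega^o)$, which depends linearly and continuously on $\gamma$.
\item[(N)] For each $\gamma\in C^{0,\alpha}(\partial\Omega^i_j)$ with zero integral there is a unique $v\in C^{1,\alpha}_{\mathrm{loc}}(\R^n\setminus\Omega^i_j)$ which is harmonic in $\R^n\setminus\cl\Omega^i_j$, tends to $0$ at infinity, and satisfies $\nu_j\cdot\nabla v=\gamma$. The map $\gamma\mapsto v$ is linear, and it is continuous into $C^{1,\alpha}(\cl\Omega)$ for every bounded open $\Omega\subseteq\R^n\setminus\cl\Omega^i_j$.
\end{enumerate}
Our unknown will be a triple of boundary data
\[
\phi=(\phi_0,\phi_1,\phi_2)\in\X\equiv C^{1,\alpha}(\partial\Omega^o)\times C^{0,\alpha}(\partial\Omega^i_1)\times C^{0,\alpha}(\partial\Omega^i_2)\,.
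\]
Let $F$ be a function on an open subset of $\R^d$ which also depends linearly on $\phi\in\X$. We call $F$ \emph{uniformly analytic} if $y\mapsto(\phi\mapsto F(y))$ is a real analytic map into $\mathcal{L}(\X,\R)$. This property is preserved by sums, derivatives, multiplication by real analytic functions, and real analytic substitutions in the variable $y$.

\begin{lemma}\label{lem:an}
\begin{enumerate}
\item[(i)] If $F$ is harmonic for each $\phi$ and $\sup|F|\leq C\|\phi\|$, then $F$ is uniformly analytic.
\item[(ii)] Let $E\subseteq\R^n$ be compact and let $F(\varrho,t)$ be uniformly analytic on an open set containing $\{\varrho_\ast\}\times E$. Then, for some open $V\supseteq E$, the map $\varrho\mapsto(\phi\mapsto F(\varrho,\cdot))$ is real analytic near $\varrho_\ast$ with values in $\mathcal{L}(\X,C^2_b(V))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On a ball with closure in the domain of $F$, the interior estimates \cite[Thm.~2.10]{GiTr83} give
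\begin{equation}\label{cauchy}
|D^\beta F|\leq A^{|\beta|+1}\beta!\,\|\phi\|\qquad\text{for all multi-indices }\beta\,,
\end{equation}
with $A$ independent of $\beta$ and $\phi$. By Taylor's formula, the Taylor series at the center converges absolutely in $\mathcal{L}(\X,\R)$ on a smaller ball, and its sum is $F$.

(ii) By Cauchy's inequalities, \eqref{cauchy} holds near each point of $\{\varrho_\ast\}\times E$. By compactness it holds on a set $B\times V$, where $B$ is a disk centered at $\varrho_\ast$ and $V\supseteq E$ is open. After increasing $A$ we get $\|D^\beta_\varrho F(\varrho,\cdot)\|_{C^2_b(V)}\leq A^{|\beta|+1}\beta!\,\|\phi\|$ for $\varrho\in B$. Taylor's formula in $\varrho$ concludes the proof as in (i).
\end{proof}

We now attach some functions to $\phi\in\X$. All of them depend linearly on $\phi$, which we omit from the notation. Let $h$ be the harmonic extension of $\phi_0$ to $\Omega^o$, and let $q_j\equiv\int_{\partial\Omega^i_j}\phi_j\,d\sigma$. Since $0\in\Omega^i_j$, the function $\phi_j-q_j\,\nu_j\cdot\nabla S_n$ has zero integral on $\partial\Omega^i_j$. Let $v_j$ be the solution that (N) assigns to it. Then
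\[
w_j\equiv q_jS_n+v_j\qquad\text{satisfies}\qquad\nu_j\cdot\nabla w_j=\phi_j\quad\text{on }\partial\Omega^i_j\,.
\]
Since $v_j$ vanishes at infinity, its Kelvin transform $v_j^\ast(y)\equiv|y|^{2-n}v_j(y/|y|^2)$ has a removable singularity at $0$ \cite[Ch.~4]{AxBoRa01}. So it is harmonic in the bounded open set $\Omega_j^\ast\equiv\{0\}\cup\{t/|t|^2:t\notin\cl\Omega^i_j\}$. We define
\begin{equation}\label{W}
W_j(\lambda,z)\equiv q_jS_n(z)+|z|^{2-n}v_j^\ast\big(\lambda z/|z|^2\big)\qquad\text{for }\lambda\in\R\,,\ z\notin\lambda\cl\Omega^i_j\,.
\end{equation}
The condition on $(\lambda,z)$ says exactly that $z\neq0$ and $\lambda z/|z|^2\in\Omega_j^\ast$. It defines an open set, which includes the points $(0,z)$ with $z\neq0$. By $\nabla W_j$ we mean the gradient in $z$.

\begin{lemma}\label{lem:W}
The functions $h$ and $W_j$ are uniformly analytic, and $W_j$ is harmonic in $z$. Moreover $W_j(1,\cdot)=w_j$, and
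\begin{equation}\label{scale}
a^{n-2}W_j(a\lambda,az)=W_j(\lambda,z)+\delta_{2,n}\frac{q_j}{2\pi}\log a\qquad\text{for all }a>0\,.
\end{equation}
\end{lemma}
\begin{proof}
By (D), (N), and the maximum principle, $h$ and $v_j^\ast$ are bounded by $C\|\phi\|$. By Lemma \ref{lem:an}~(i) they are uniformly analytic, and hence so is $W_j$. The second term of \eqref{W} is the Kelvin transform of the harmonic function $y\mapsto v_j^\ast(\lambda y)$. So it is harmonic, and for $\lambda=1$ it equals $v_j$. Finally, \eqref{scale} holds because $\lambda z/|z|^2$ is unchanged when $(\lambda,z)$ is replaced by $(a\lambda,az)$.
\end{proof}

\section{Formulation of problem \eqref{bvp} in terms of boundary data}\label{feq}

For $\varrho>0$ in $\tilde{\mathcal{U}}$ and $\phi\in\X$, consider the harmonic function
\begin{equation}\label{uM}
u(x)\equiv h(x)+\epsilon^{n-1}\sum_{j=1}^2W_j(\epsilon,x-\varrho_1p^j)\,,\qquad x\in\Omega(\varrho)\,.
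\end{equation}
Using \eqref{scale} with $a=\varrho_1$, and with $a=\epsilon$ for the term $w_j$ below, we can rewrite it in two ways:
\begin{align}
u(\varrho_1t)&=h(\varrho_1t)+\varrho_1\varrho_2^{n-1}\sum_{j=1}^2W_j(\varrho_2,t-p^j)+\delta_{2,n}\frac{\epsilon\log\varrho_1}{2\pi}(q_1+q_2)\,,\label{um}\\
u(\varrho_1p^j+\epsilon t)&=h(\varrho_1p^j+\epsilon t)+\epsilon w_j(t)+\varrho_1\varrho_2^{n-1}W_l(\varrho_2,p^j-p^l+\varrho_2t)\notag\\
&\qquad+\delta_{2,n}\frac{\epsilon}{2\pi}\big(q_j\log\epsilon+q_l\log\varrho_1\big)\,.\label{umstar}
\end{align}
Formulas \eqref{uM} and \eqref{umstar} show that $u\in C^{1,\alpha}(\cl\Omega(\varrho))$. To express the boundary values of $u$, we define $K[\varrho]=(K_0[\varrho],K_1[\varrho],K_2[\varrho]):\X\to\X$ by
\begin{align*}
K_0[\varrho]\phi\,(x)&\equiv\epsilon^{n-1}\sum_{j=1}^2W_j(\epsilon,x-\varrho_1p^j)\,,&&x\in\partial\Omega^o\,,\\
K_j[\varrho]\phi\,(t)&\equiv\nu_j(t)\cdot\Big((\nabla h)(\varrho_1p^j+\epsilon t)+\varrho_2^{n-1}(\nabla W_l)(\varrho_2,p^j-p^l+\varrho_2t)\Big)\,,&&t\in\partial\Omega^i_j\,.
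\end{align*}
These formulas make sense for every $\varrho\in\tilde{\mathcal{U}}$, positive or not. The vector field in the large parentheses is smooth and divergence free for $t$ near $\cl\Omega^i_j$, so
\begin{equation}\label{flux}
\int_{\partial\Omega^i_j}K_j[\varrho]\phi\,d\sigma=0\,.
\end{equation}

\begin{proposition}\label{prop:eq}
Let $\varrho>0$ belong to $\tilde{\mathcal{U}}$ and let $\phi\in\X$ satisfy
\begin{equation}\label{eq}
\phi+K[\varrho]\phi=(g,f_1,f_2)\,.
\end{equation}
Then the function \eqref{uM} is $u[\varrho]$, and $q_j=\int_{\partial\Omega^i_j}f_j\,d\sigma$.
\end{proposition}
\begin{proof}
By \eqref{uM}, $u=\phi_0+K_0[\varrho]\phi$ on $\partial\Omega^o$. Differentiating \eqref{umstar} in $t$ and dividing by $\epsilon$, we see that the normal derivative of $u$ at $\varrho_1p^j+\epsilon t$ is $(\phi_j+K_j[\varrho]\phi)(t)$ for $t\in\partial\Omega^i_j$. So $u$ solves \eqref{bvp}. The value of $q_j$ follows from \eqref{flux}.
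\end{proof}

By Lemma \ref{lem:W}, we can apply Lemma \ref{lem:an}~(ii) to the sum defining $K_0$, with $E=\partial\Omega^o$, and to the components of the vector field in $K_j$, with $E=\partial\Omega^i_j$. Since $\nu_j$ is of class $C^{0,\alpha}$, it follows that $K$ is real analytic near $\varrho_\ast$ with values in $\mathcal{L}(\X,\X)$, and that $K_j[\varrho_\ast]$ is compact. Also, $K_0[\varrho_\ast]=0$.

\begin{lemma}\label{lem:lim}
The operator $I+K[\varrho_\ast]$ is invertible.
\end{lemma}
\begin{proof}
By the Fredholm alternative it suffices to prove injectivity. Let $\phi+K[\varrho_\ast]\phi=0$. Then $\phi_0=0$, so $h=0$. If $r_\ast=0$, this gives $K[\varrho_\ast]\phi=0$ and hence $\phi=0$.

Let $r_\ast>0$, and put
\[
\psi_j(z)\equiv r_\ast^{n-1}W_j(r_\ast,z-p^j)\qquad\text{for }z\in A_j\equiv\R^n\setminus(p^j+r_\ast\cl\Omega^i_j)\,.
\]
We have $q_j=0$ by \eqref{flux}, so \eqref{scale} gives $\psi_j(p^j+r_\ast t)=r_\ast w_j(t)$. The equation $\phi_j+K_j[\varrho_\ast]\phi=0$ therefore says that $\psi_1+\psi_2$ has zero normal derivative on $\partial A_j$. At infinity, $\psi_j\to0$ and $\nabla\psi_j=O(|z|^{1-n})$ by \eqref{W}. Green's identity on large balls now gives $\nabla(\psi_1+\psi_2)=0$ in $A_1\cap A_2$. Since $A_1\cup A_2=\R^n$, the fields $\nabla\psi_1$ and $-\nabla\psi_2$ glue to a harmonic vector field on $\R^n$. It vanishes at infinity, so it is zero. Hence $\nabla w_j=0$ and $\phi_j=0$.
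\end{proof}

Consequently, there is an open neighborhood $\mathcal{U}\subseteq\tilde{\mathcal{U}}$ of $\varrho_\ast$ on which
\begin{equation}\label{Phi}
\Phi[\varrho]\equiv(I+K[\varrho])^{-1}(g,f_1,f_2)
\end{equation}
is a real analytic map into $\X$ which solves \eqref{eq}. In particular, $u[\varrho]$ exists for all $\varrho>0$ in $\mathcal{U}$.

\section{A representation theorem for the solution of problem \eqref{bvp}}\label{fure}

We can now prove the theorem of Dalla Riva and Musolino. Let $\tilde u$ be the harmonic extension of $g$ to $\Omega^o$.

\begin{theorem}\label{thm:rep}
\begin{enumerate}
\item[(i)] Let $\Omega_M\subseteq\Omega^o$ be open, with $0\notin\cl\Omega_M$. On some open neighborhood $\mathcal{U}_M\subseteq\mathcal{U}$ of $\varrho_\ast$ we have $\cl\Omega_M\subseteq\cl\Omega(\varrho)$, and there is a real analytic map $U_M:\mathcal{U}_M\to C^{1,\alpha}(\cl\Omega_M)$ with $U_M[\varrho_\ast]=\tilde u$ and
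\[
u[\varrho](x)=U_M[\varrho](x)
\]
for all $x\in\cl\Omega_M$ and all $\varrho>0$ in $\mathcal{U}_M$.

\item[(ii)] Let $\Omega_m$ be a bounded open set whose closure is disjoint from both sets $p^j+r_\ast\cl\Omega^i_j$. On some open neighborhood $\mathcal{U}_m\subseteq\mathcal{U}$ of $\varrho_\ast$ we have $\varrho_1\cl\Omega_m\subseteq\cl\Omega(\varrho)$, and there is a real analytic map $U_m:\mathcal{U}_m\to C^{1,\alpha}(\cl\Omega_m)$ with $U_m[\varrho_\ast]=\tilde u(0)$ and
\[
u[\varrho](\varrho_1t)=U_m[\varrho](t)+\delta_{2,n}\frac{\varrho_1\varrho_2\log\varrho_1}{2\pi}\sum_{j=1}^2\int_{\partial\Omega^i_j}f_j\,d\sigma
\]
for all $t\in\cl\Omega_m$ and all $\varrho>0$ in $\mathcal{U}_m$.

\item[(iii)] Let $j\in\{1,2\}$ and let $\Omega_{m^\ast}\subseteq\R^n\setminus\cl\Omega^i_j$ be bounded and open, with $p^j+r_\ast\cl\Omega_{m^\ast}$ disjoint from $p^l+r_\ast\cl\Omega^i_l$. On some open neighborhood $\mathcal{U}_{m^\ast}\subseteq\mathcal{U}$ of $\varrho_\ast$ we have $\varrho_1p^j+\varrho_1\varrho_2\cl\Omega_{m^\ast}\subseteq\cl\Omega(\varrho)$, and there is a real analytic map $U_{j,m^\ast}:\mathcal{U}_{m^\ast}\to C^{1,\alpha}(\cl\Omega_{m^\ast})$ with $U_{j,m^\ast}[\varrho_\ast]=\tilde u(0)$ and
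\[
u[\varrho](\varrho_1p^j+\varrho_1\varrho_2t)=U_{j,m^\ast}[\varrho](t)+\delta_{2,n}\frac{\varrho_1\varrho_2}{2\pi}\bigg(\log(\varrho_1\varrho_2)\int_{\partial\Omega^i_j}f_j\,d\sigma+\log\varrho_1\int_{\partial\Omega^i_l}f_l\,d\sigma\bigg)
\]
for all $t\in\cl\Omega_{m^\ast}$ and all $\varrho>0$ in $\mathcal{U}_{m^\ast}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\varrho$ near $\varrho_\ast$, the hypotheses and compactness show that $\Omega_M$, $\varrho_1\Omega_m$, and $\varrho_1p^j+\epsilon\Omega_{m^\ast}$ lie in $\Omega^o$, and that they lie in $\Omega(\varrho)$ if $\epsilon\neq0$. If $\epsilon=0$, then $\cl\Omega(\varrho)=\cl\Omega^o$. This gives the three inclusions.

Take $\phi=\Phi[\varrho]$, and define $U_M$, $U_m$, $U_{j,m^\ast}$ as the right sides of \eqref{uM}, \eqref{um}, \eqref{umstar} with the terms containing $\delta_{2,n}$ deleted. The three formulas for $u[\varrho]$ then follow from Proposition \ref{prop:eq}.

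Since $\Phi$ is real analytic, it suffices for analyticity to check that each term, viewed as an operator acting on $\phi$, is real analytic in $\varrho$. For $h(x)$ in \eqref{uM} and for $\epsilon w_j(t)$ in \eqref{umstar}, this is clear from (D) and (N). In the other terms, at $\varrho=\varrho_\ast$, the function $h$ is evaluated at $0\in\Omega^o$, and the functions $W_1$, $W_2$ appear as
\[
W_j(0,x)\,,\qquad W_j(r_\ast,t-p^j)\,,\qquad W_l(r_\ast,p^j-p^l+r_\ast t)\,,
\]
respectively. The hypotheses of (i), (ii), (iii) say precisely that these arguments lie in the domain given in \eqref{W}. So Lemma \ref{lem:an}~(ii) applies, with $E=\cl\Omega_M$, $\cl\Omega_m$, $\cl\Omega_{m^\ast}$.

Finally, at $\varrho=\varrho_\ast$ we have $h=\tilde u$ because $K_0[\varrho_\ast]=0$, and every other term vanishes because it has a factor $\varrho_1$.
\end{proof}

\begin{remark}
In \cite[Thm.~6.1~(ii)]{DaMu16} the disjointness is stated for $\Omega_m$, but the proof there uses it for $\cl\Omega_m$, as we do. The condition on the closure cannot be omitted. If $r_\ast=0$ and $\Omega_m$ is a small punctured ball centered at $p^1$, then for all $\varrho>0$ the set $\varrho_1\cl\Omega_m$ contains the point $\varrho_1p^1$, which lies inside the first hole.
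\end{remark}

Under \eqref{eta}, the pair $(\eta(\epsilon),\epsilon/\eta(\epsilon))$ tends to $\varrho_\ast$. This answers the three questions of the introduction.

\begin{corollary}
Assume \eqref{eta}. For all sufficiently small $\epsilon>0$, the three formulas of Theorem \ref{thm:rep} hold with $\varrho=(\eta(\epsilon),\epsilon/\eta(\epsilon))$ and $u[\varrho]=u_\epsilon$.
\end{corollary}

\section{Asymptotic expansion of the solution}\label{asy}

Formula \eqref{uM} also gives the first correction to $\tilde u$ directly, for every $n$ and $r_\ast$. For $y\in\Omega^o$, let $H(\cdot,y)$ be the harmonic function in $\Omega^o$ that equals $S_n(\cdot-y)$ on $\partial\Omega^o$. Then $G(x,y)\equiv S_n(x-y)-H(x,y)$ is the Green function of $\Omega^o$.

\begin{proposition}
Let $\Omega_M$ be as in Theorem \ref{thm:rep}~(i). As $\varrho>0$ tends to $\varrho_\ast$, we have, uniformly for $x\in\cl\Omega_M$,
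\[
u[\varrho](x)=\tilde u(x)+(\varrho_1\varrho_2)^{n-1}\sum_{j=1}^2G(x,\varrho_1p^j)\int_{\partial\Omega^i_j}f_j\,d\sigma+O\big((\varrho_1\varrho_2)^n\big)\,.
\]
\end{proposition}
\begin{proof}
Take $\phi=\Phi[\varrho]$, which stays bounded. We have $v_j^\ast(0)=0$. For $n=2$ this is because $v_j$ vanishes at infinity. For $n\geq3$ it is because the flux of $v_j$ through large spheres is zero and equals $(2-n)s_nv_j^\ast(0)$. Hence $W_j(\epsilon,z)=q_jS_n(z)+O(\epsilon)$, uniformly for $z$ bounded away from $0$. The first component of \eqref{eq} and the maximum principle then give
\[
h=\tilde u-\epsilon^{n-1}\sum_{j=1}^2q_jH(\cdot,\varrho_1p^j)+O(\epsilon^n)\qquad\text{on }\cl\Omega^o\,.
\]
Inserting both estimates in \eqref{uM} proves the claim.
\end{proof}

For $n=2$ and $r_\ast=0$, expanding $G(x,\varrho_1p^j)$ to first order in $\varrho_1$ recovers the expansion obtained in \cite[\S7]{DaMu16}.

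\end{document}
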